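\documentclass[prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}
\title{Interface-independent criterion for the Josephson $\pi$-shift in sign-changing multiband superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sign of the Josephson coupling between a conventional superconductor and one with a sign-changing gap is usually inferred by adding the currents of independent bands. We replace this rule by bounds that hold for every short nonmagnetic contact, at any transparency, interband scattering and temperature. The coupling has the sign of the conductance-weighted mean gap whenever this mean exceeds $\Delta^2/(\Delta+\Delta_0)$ in magnitude, where $\Delta$ is the largest gap and $\Delta_0$ is that of the counterelectrode. For $\Delta_0=\Delta$ the threshold is optimal at every transparency. For tunnel junctions we find the exact range of the coupling at all $\Delta_0$ and all temperatures. The $\pi$-shift of the chain scenario turns out not to follow from the band conductances alone. For equal gap magnitudes it does hold whenever the probability of sign-changing surface reflection is at most 40\%.
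\end{abstract}
\maketitle

Since the experiment of Wollman {\it et al.}~\cite{wollman}, a phase shift $\pi$ between two Josephson contacts on one crystal has been the most direct evidence for a sign-changing order parameter. Mazin, Golubov, and Zaikin \cite{MGZ} showed that such a shift does not require $d$-wave symmetry. In their chain scenario for YBa$_2$Cu$_3$O$_7$ (YBCO), the gap has opposite signs on different bands, and different bands dominate the tunneling along and across the chains. The cuprates have since been found to be $d$-wave \cite{TK}, but the mechanism of Ref.~\cite{MGZ} underlies the phase-sensitive tests proposed for Fe-based superconductors \cite{tests}. A similar weighing of positive and negative contributions is used in scanning Josephson microscopy \cite{Li}.

These arguments treat the bands as independent junctions in parallel. That requires more than a high barrier. An electron that fails to tunnel may be reflected into a band with the opposite sign of the gap. The probability of this need not be small, and the process creates Andreev states at the surface \cite{surf}. Its amplitude depends on the atomic structure of the interface and is rarely known.

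Earlier work follows two lines. The multiband Ambegaokar--Baratoff formula \cite{AB,MGZ} has been applied to many materials and used to bound the critical current \cite{Ota}, but it omits interband reflection. Calculations that include interband scattering or finite transparency find $0$, $\pi$, and intermediate ground states, depending on the interface model chosen \cite{models}. A representation of the free energy valid for general junctions has recently been obtained for conventional $s$-wave electrodes \cite{Akhmerov}. We know of no sign criterion for a sign-changing electrode that holds for all interfaces.

In this Letter we derive such a criterion and determine how far it can be improved. We then apply it to the chain scenario and to grain boundaries.

We set $\hbar=k_B=1$ and describe the contact by its normal-state scattering matrix $S$. The contact is spin independent, time-reversal invariant, and short compared with the coherence lengths. Thus $S$ is energy independent, unitary and symmetric, and it is otherwise arbitrary. As in Ref.~\cite{MGZ}, the gaps keep their bulk values up to the contact. The crystal has any number of channels $j$ with real gaps $\Delta_j$, which allows for several bands and for anisotropy. The counterelectrode has $N$ channels $n$ with the gap $\Delta_0e^{i\varphi}$.

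Let $\Delta$ be the largest of $\Delta_0$ and the $|\Delta_j|$, and define
\[
g_j=\sum_n|S_{jn}|^2,\quad g=\sum_jg_j,\quad P=\frac{\sum_jg_j\Delta_j}{g\Delta},\quad d=\frac{\Delta_0}{\Delta}.
\]
The $g_j$ are the partial conductances in units of $e^2/\pi$. We measure the coupling by
\begin{equation}
J=e\,[F(\pi)-F(0)]=\tfrac12\int_0^\pi I(\varphi)\,d\varphi , \label{J}
\end{equation}
where $F$ is the free energy and $I$ is the supercurrent. The sign of $J$ tells which of the states $0$ and $\pi$ is lower. For a tunnel junction $I=J\sin\varphi$, and the formula of Ref.~\cite{MGZ} reads
\begin{equation}
J=2eT\sum_{\omega}\sum_jg_j\sin\theta_0\sin\theta_j . \label{MGZ}
\end{equation}
Here $\theta_i=\arctan(\Delta_i/\omega)$, and all frequency sums run over $\omega=\pi T,3\pi T,\dots$.

Our main result is that, for every $S$ and every $T$,
\begin{equation}
\big|J-(1+d)PJ_\Delta\big|\le J_\Delta,\qquad J_\Delta=\frac{eg\Delta}{2}\tanh\frac{\Delta}{2T}. \label{main}
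\end{equation}
Hence {\it two contacts with $P>1/(1+d)$ and $P<-1/(1+d)$ have couplings of opposite sign, whatever their interfaces}.

The derivation starts from the scattering formula for the free energy \cite{Been}. A channel with gap $y$ has the Andreev amplitude $a(y)=y/(\omega+\sqrt{\omega^2+y^2})$. Write $a_i=a(\Delta_i)=\tan(\theta_i/2)$. Let $A$ be the diagonal matrix with entries $a_j$ on the crystal channels and $\alpha$ on the counterelectrode channels, where $\alpha=a_0$ at $\varphi=0$ and $\alpha=-a_0$ at $\varphi=\pi$. Up to a phase-independent constant,
\begin{equation}
F=-2T\sum_\omega\ln D,\quad D=\det(1+AB),\quad B=SAS^\dagger . \label{F}
\end{equation}
Since $A$ and $B$ are Hermitian with norms below one, $D>0$.

We first obtain bounds that keep track of each band separately. Let $\Pi$ be the projector on the counterelectrode channels, let $Q=S\Pi S^\dagger$, and define the Hermitian matrix ${\cal G}(A,B)=(1+AB)^{-1}A$. Then
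\begin{equation}
\partial_\alpha\ln D=\tr Q{\cal G}(A,B)+\tr\Pi{\cal G}(B,A). \label{der}
\end{equation}
The two traces are equal, because they are real and the map $X\to SX^*S^\dagger$ interchanges $A$ with $B$ and $\Pi$ with $Q$.

Choose $b<1$ with $b\ge|\alpha|$ and $b\ge a_j$ for all $j$. Then $B\le\tilde B\equiv b-(b-\alpha)Q$. Along the segment from $B$ to $\tilde B$ the matrix $1+AB$ stays invertible, and $\delta{\cal G}=-{\cal G}\,\delta B\,{\cal G}\le0$. Therefore
\[
\tr Q{\cal G}(A,B)\ge\tr Q{\cal G}(A,\tilde B)=\tr\frac{H}{1-(b-\alpha)H}.
\]
The last step is the Dyson equation, with the $N\times N$ matrix $H=Qh(A)Q$ and $h(z)=z/(1+bz)$.

The eigenvalues of $H$ do not exceed $h(b)$, and $(b-\alpha)h(b)<1$. They therefore lie in the region where $z/[1-(b-\alpha)z]$ is convex. We replace this function by its tangent at $z=h(\alpha)$ and use $\tr H=Nh(\alpha)+\sum_jg_j[h(a_j)-h(\alpha)]$. This gives
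\begin{equation}
\partial_\alpha\ln\frac{D}{(1+\alpha^2)^N}\ge\sum_j\frac{2g_j(a_j-\alpha)(1+b\alpha)}{(1+ba_j)(1+\alpha^2)^2}. \label{ineq}
\end{equation}
Since $D$ is invariant under $A\to-A$, the reverse inequality holds if $-1<b\le-|\alpha|$ and $b\le a_j$ for all $j$.

Integration from $-a_0$ to $a_0$ now yields
\begin{gather}
e\sum_jg_jw_j(b_+)\le J\le e\sum_jg_jw_j(b_-), \label{bands}\\
w_j(b)=2T\sum_\omega\frac{(a_j+b)\sin\theta_0+(a_j-b)\theta_0}{1+a_jb}.\nonumber
\end{gather}
At each frequency $b_+$ is the largest of $a_0$ and the $a_j$, and $b_-$ is the smallest of $-a_0$ and the $a_j$.

Equation (\ref{bands}) uses the same data as Eq.~(\ref{MGZ}) but holds for any interface. For a band with $a_j=b$ its coefficient is exactly that of Eq.~(\ref{MGZ}). The even part of $(a_j-\alpha)(1+b\alpha)$ is $a_j-b\alpha^2$, so $w_j(b_+)>0$ for every band with $\Delta_j\ge\Delta_0$. At $T>0$, a contact that selects such bands well enough therefore has $J>0$, however unequal the gaps are. The coefficients of the negative bands, however, diverge logarithmically as $T\to0$. A bound uniform in temperature needs a different argument.

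To prove Eq.~(\ref{main}), we take $\Delta$ as the unit of energy and reverse the gap of the counterelectrode one channel at a time. The reflection block of the counterelectrode is symmetric. By the Takagi factorization, a change of basis $S\to VSV^T$ among its channels makes it diagonal, with entries $r_n=\sqrt{1-\tau_n}$ and $\sum_n\tau_n=g$. This changes neither $D$ nor the $g_j$.

Let $D_n(\alpha)$ be the determinant in which channel $n$ has the amplitude $\alpha$, the preceding channels have $a_0$, and the following ones have $-a_0$. Then
\begin{equation}
J=2eT\sum_{n,\omega}L_n(d),\qquad L_n(y)=\ln\frac{D_n(a(y))}{D_n(-a(y))}. \label{tele}
\end{equation}

The first step is to compare $L_n(d)$ with $L_n(1)$. The amplitude $\alpha$ enters each of $A$ and $B$ through a term of rank one, so $D_n=c_0+c_1\alpha+c_2\alpha^2$. This real polynomial has no complex zeros with $|\alpha|<1$, because $\|AB\|<1$ there. Hence $|c_2|\le c_0$ and $|c_1|\le c_0+c_2$.

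If $c_1=0$, then $L_n$ vanishes identically. Otherwise, with $\alpha=\tan(\theta/2)$,
\begin{equation}
\frac{D_n}{1+\alpha^2}\propto1+p\cos\theta+q\sin\theta,\quad p\ge0,\quad|q|\le1 . \label{pq}
\end{equation}
In terms of $s=y/\omega=\tan\theta$ we find
\[
\frac{\partial L_n}{\partial s}=\frac{2q\,[\,p+(1+s^2)^{-1/2}]}{(1-q^2)s^2+2p\sqrt{1+s^2}+1+p^2}.
\]
This derivative has a fixed sign and a decreasing modulus. Thus $|L_n(y)|$ is increasing and concave, and it vanishes at $y=0$. In either case we may write
\begin{equation}
L_n(d)=C_n(\omega)L_n(1),\qquad d\le C_n(\omega)\le1 . \label{C}
\end{equation}

The second step is the spectral representation
\begin{gather}
L_n(1)=\int_{-1}^1\frac{2x\,\xi_n(x)}{x^2+\omega^2}\,dx,\qquad0\le\xi_n\le1, \label{xi}\\
\int\xi_n\,dx=1-r_n,\qquad\int x\,\xi_n\,dx=\frac12\sum_j|S_{jn}|^2\Delta_j . \label{sum}
\end{gather}
To derive it, assign to a channel with gap $y\in[-1,1]$ the function
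\[
\nu(E)=\sqrt{E^2-1}\,\sqrt{(E+y)/(E-y)},
\]
which is analytic off $[-1,1]$ and equals $E+O(1)$ at infinity. It has the sign of $E$ for real $|E|>1$. For ${\rm Im}\,E>0$ one has $0<\arg\nu<\pi$, because $\arg(E-x)$ lies in $(0,\pi)$ and increases with $x$.

Let $\hat\nu$ be the diagonal matrix of these functions for the configuration $D_n$, with the gap $\pm1$ in channel $n$. Put $Z_\pm=(\hat\nu+S\hat\nu S^\dagger)/2$. At $E=i\omega$ we have $\nu=i\sqrt{1+\omega^2}\,(1-ia)/(1+ia)$, and so
\[
Z_\pm=i\sqrt{1+\omega^2}\,(1+iA)^{-1}(1+AB)(1+iB)^{-1}.
\]
It follows that $L_n(1)=\ln|\det Z_+/\det Z_-|$.

For $y=\pm1$ the function $\nu$ is simply $E\pm1$. The difference
\[
Z_+-Z_-=|n\rangle\langle n|+S|n\rangle\langle n|S^\dagger
\]
is therefore a constant positive matrix of rank at most two. Its eigenvalues are $\lambda_{1,2}=1\pm r_n$, with unit eigenvectors $v_{1,2}$. Adding the two eigenprojections in turn gives $\det Z_+/\det Z_-=f_1f_2$. Here $f_i=1+\lambda_iv_i^\dagger Z_i^{-1}v_i$, with $Z_1=Z_-$ and $Z_2=Z_-+\lambda_1v_1v_1^\dagger$.

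Each $f_i$ behaves as $1+\lambda_i/E$ at infinity and has ${\rm Im}\,f_i\le0$ in the upper half plane. It is positive for real $|E|>1$, where $Z_-\le Z_2\le Z_+$ are definite matrices of the same sign. Cauchy's formula for $\ln f_i$ then gives Krein's representation \cite{Krein},
\[
\ln f_i=\int_{-1}^1\frac{\eta_i(x)\,dx}{E-x},\qquad0\le\eta_i\le1,\quad\int\eta_i\,dx=\lambda_i .
\]
Its real part at $E=i\omega$ yields Eq.~(\ref{xi}) with $2\xi_n(x)=1-\eta_1(x)+\eta_2(-x)$, and hence the first sum rule.

The second sum rule follows at large $\omega$. There $\ln D\simeq\tr AB$, so that $L_n(1)\simeq\sum_j|S_{jn}|^2\Delta_j/\omega^2$. The other counterelectrode channels do not contribute, because the reflection block is diagonal.

The last step is to bound the frequency sum. Equations (\ref{tele}), (\ref{C}) and (\ref{xi}) give
\begin{equation}
J=e\sum_n\int\xi_nt_n\,dx,\qquad t_n(x)=4T\sum_\omega\frac{C_n(\omega)\,x}{x^2+\omega^2}. \label{tn}
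\end{equation}
For $C_n=1$ the sum equals $\tanh(x/2T)$. We can therefore write
\[
t_n=[\,d\,\psi_1+(1-d)\,\psi_2]\tanh(1/2T),
\]
where $\psi_1=\tanh(x/2T)/\tanh(1/2T)$, and $\psi_2$ is the same normalized sum with coefficients between $0$ and $1$. On $[0,1]$ the function $\psi_1$ increases and obeys $x\le\psi_1\le1$. On the same interval $0\le\psi_2\le1$, and $x\psi_2$ does not decrease.

Consider the odd functions $\chi_1=2x-\psi_1$ and $\chi_2=x-\psi_2$. Both lie between $x-1$ and $x$ on $[0,1]$. We claim that for each $0<\ell\le1$ there is an interval of length $\ell$ in $[0,1]$ on which $|\chi_i|\le\ell$.

If $\chi_i>-\ell$ throughout $[0,1]$, take $[0,\ell]$. Otherwise let $x_0$ be the largest point with $\chi_i\le-\ell$. Then $x_0\le1-\ell$, and on $(x_0,x_0+\ell]$ we have $\chi_i>-\ell$. For $i=1$, monotonicity of $\psi_1$ gives $\chi_1(x)\le\chi_1(x_0)+2\ell\le\ell$ there. For $i=2$,
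\[
x\psi_2(x)\ge x_0\psi_2(x_0)\ge x_0(x_0+\ell)\ge x(x-\ell),
\]
so again $\chi_2\le\ell$. This proves the claim.

Since $\chi_i$ is odd, each of the sets $\{\chi_i>\ell\}$ and $\{\chi_i<-\ell\}$ in $[-1,1]$ has length at most $1-\ell$. Using $0\le\xi_n\le1$ and the first sum rule, we obtain
\[
\Big|\int\xi_n\chi_i\,dx\Big|\le\int_0^1\min(1-r_n,1-\ell)\,d\ell=\frac{\tau_n}{2}.
\]
Now $t_n/\tanh(1/2T)=(1+d)x-d\,\chi_1-(1-d)\chi_2$, and the second sum rule gives $\sum_n\int x\xi_n\,dx=gP/2$. Substitution in Eq.~(\ref{tn}) proves Eq.~(\ref{main}).

Can the threshold be lowered? Consider a crystal with $|\Delta_j|=\Delta$, and let $g_\pm$ be the total conductances of its positive and negative bands. Then $P=(g_+-g_-)/g$, and the condition $P>1/(1+d)$ becomes $g_+/g_->1+2/d$.

Couple one counterelectrode channel of transparency $\tau=1-r^2$ to three crystal channels with signs $(+,+,-)$:
\begin{gather}
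S=\begin{pmatrix}r&\sqrt\tau\,u^T\\ \sqrt\tau\,u&U+(1-r)uu^T\end{pmatrix},\label{ex}\\
U=(-1)\oplus\begin{pmatrix}-m&-\sqrt{1-m^2}\\-\sqrt{1-m^2}&m\end{pmatrix},\nonumber\\
u^T=\Big(\sqrt{1-\zeta},\ \sqrt{\zeta(1+m)/2},\ \sqrt{\zeta(1-m)/2}\Big).\nonumber
\end{gather}
Here $|m|\le1$ and $0\le\zeta\le1$. Because $Uu=-u$, the matrix $S$ is symmetric and orthogonal.

Given $\epsilon=g_-/g\le1/2$, choose $m=-(1-r)\epsilon$ and $\zeta=2\epsilon/(1-m)$. The diagonal element of $S$ in the negative channel then vanishes. The block of the two positive channels has trace $-r$ and determinant $-g_-$, so its singular values add up to $\sqrt{r^2+4g_-}$.

For $d=1$ and $\varphi=0$ or $\pi$, all positive gaps form one terminal and all negative gaps another, at a phase difference $\pi$. At $T=0$ the energy is then $\sum_k(1-\rho_k)$ plus a constant, where $\rho_k$ are the singular values of the reflection block of either terminal \cite{Been}. Using the negative terminal at $\varphi=0$ and the positive one at $\varphi=\pi$, we find
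\begin{equation}
J=e\Delta\Big(1-\sqrt{1-g_++3g_-}\Big). \label{three}
\end{equation}
This is negative for $g_-\le g_+<3g_-$. Thus for $\Delta_0=\Delta$ the threshold $P=1/2$ is optimal {\it at every transparency}. The bands of one sign must carry more than three times the conductance of the others, whereas Eq.~(\ref{MGZ}) asks only for a majority.

For tunnel junctions the problem can be solved for every $d$. Let all $\tau_n\to0$ at fixed $T>0$. Inequality (\ref{ineq}) and its reverse also hold for the single channel $n$, with all other channels in the role of the crystal. Take $|b|$ to be the larger of $1/2$ and the value of $a(1)$ at $\omega=\pi T$. The logarithm of expression (\ref{pq}) then varies by only $O(\tau_n)$ over $|\alpha|\le1/2$, uniformly in $\omega$ and $S$.

Hence $p,q=O(\tau_n)$ and $L_n\simeq2q\sin\theta$, which fixes $C_n(\omega)$. Since also $1-r_n\simeq\tau_n/2$, Eqs.~(\ref{sum}) and (\ref{tn}) become
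\begin{gather}
J=\frac{eg}{2}\int t(x)\,d\mu(x), \label{tun}\\
t(x)=4Td\sum_\omega\sqrt{\frac{\omega^2+1}{\omega^2+d^2}}\;\frac{x}{x^2+\omega^2},\nonumber
\end{gather}
where $\mu$ is a probability measure on $[-1,1]$ with mean $P$.

For equal gap magnitudes $\mu$ can be identified. Write $S|n\rangle=r_n|n\rangle+\sqrt{\tau_n}\,u_n$. To leading order, $L_n$ is $\sin\theta$ times $\partial_\alpha\ln D_n$ at $\alpha=0$. There ${\cal G}(A,B)$ annihilates $|n\rangle$ and ${\cal G}(B,A)$ annihilates $S|n\rangle$. Equation (\ref{der}) therefore gives
\[
L_n\simeq\tau_n\sin\theta\;u_n^\dagger[{\cal G}(A,B)+{\cal G}(B,A)]u_n .
\]
Here we may put $A=a\sigma$ and $B=aU\sigma U^\dagger$, where $a=a(1)$, $\sigma={\rm diag}({\rm sgn}\,\Delta_j)$, and $U$ is the reflection matrix of the closed surface.

Define $M=(\sigma+U\sigma U^\dagger)/2$. The inverses of both matrices ${\cal G}$ have the square $4(\omega^2+M^2)$, so the bracket equals $\sqrt{1+\omega^2}\,M/(\omega^2+M^2)$. Thus
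\begin{equation}
J=\frac e2\sum_n\tau_n\,u_n^\dagger\,t(M)\,u_n . \label{M}
\end{equation}
Without sign-changing reflection $M=\sigma$, and Eq.~(\ref{MGZ}) is recovered.

In the junction (\ref{ex}) with $\zeta=1$ one has $Mu=mu$, so $\mu$ is concentrated at $m$. Parallel copies produce any finite mixture of such measures. {\it The exact range of $2J/eg$ at given $P$ is therefore the interval between the convex and concave envelopes of $t$ at $P$.}

When $T\to0$, after the tunnel limit has been taken, $t(0^\pm)=\pm1$ and
\[
t(1)=\kappa\equiv\frac{2d}{\pi}K\big(\sqrt{1-d^2}\big)\le1,
\]
where $K$ is the complete elliptic integral. Since $t\ge-1$, and $t(x)/x$ decreases for $x>0$, the line $(1+\kappa)x-1$ lies below $t$. It touches $t$ at $0^-$ and at $1$, so it is the convex envelope for $P\ge0$. The sign of $J$ is thus the same for all tunnel interfaces if
\begin{equation}
|P|>1/(1+\kappa), \label{kappa}
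\end{equation}
and both signs occur if $|P|<1/(1+\kappa)$. Table~\ref{tab} lists the corresponding conductance ratios.

We can now return to the chain scenario. In Ref.~\cite{MGZ} the antibonding, bonding and chain bands have signs $+,-,+$ and conduct in the ratio $1:2:2.2$. The chain band contributes only along the chains. That estimate neglects the differences between the gap magnitudes, and we do the same. Then $P=-1/3$ across the chains and $P=3/13$ along them. Both values are below $1/2$ in magnitude. At low temperature, either face can therefore have either sign of $J$ with the same band conductances.

The $\pi$-shift is restored by one further piece of information. Suppose that any state incident in bands of one sign is reflected into bands of the other sign with probability at most ${\cal R}<1$. The matrix $M^2$ consists of the two blocks $U_{++}U_{++}^\dagger$ and $U_{--}U_{--}^\dagger$. Hence $\mu$ is supported on $|x|\ge m_0=\sqrt{1-{\cal R}}$.

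Term by term, $x\le t(x)/t(1)\le1/x$ for $0<x\le1$. It follows that $t(x)/t(1)\ge1-(1-x)/m_0$ on the support of $\mu$. Integrating this inequality and its mirror image, we find that $J$ has the sign of $P$ if $|P|>1-m_0$, that is, if
\begin{equation}
{\cal R}<|P|\,(2-|P|). \label{R}
\end{equation}
This holds for tunnel junctions at all $d$ and $T$, and no larger bound does. Indeed, for $T\to0$ and $d\to0$ the logarithmic range $d\ll\omega\ll1$ dominates, so that $t(x)/t(1)\to1/x$. A measure on the two points $-m_0$ and $1$ then saturates the inequality.

The chain scenario thus gives a $\pi$-shift for all tunnel interfaces with ${\cal R}<5/9$ across the chains and ${\cal R}<69/169\approx0.41$ along them.

Grain boundaries behave differently, because the gap changes sign on both sides. Take one positive and one negative channel in each grain, with equal gap magnitudes, and
\[
S=\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}r&\sqrt\tau\\ \sqrt\tau&-r\end{pmatrix}.
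\]
The first factor acts on the band index and the second on the grain index. Equation (\ref{F}) gives $D=(1-a^2)^4$ at $\varphi=0$ and $D=[(1-a^2)^2+4a^2\tau]^2$ at $\varphi=\pi$. Therefore
\[
J=-4eT\ln\cosh\frac{\Delta\sqrt\tau}{2T}\ \to\ -2e\Delta\sqrt\tau\qquad(T\to0).
\]
This is the midgap resonance known from $d$-wave junctions \cite{midgap}.

Now add $N$ independent sign-preserving channels of the same transparency. Their conductance is $N/2$ times the sign-reversing one, but they contribute at most $eN\Delta\tau$. The total coupling is negative for $\tau<4/N^2$. No finite conductance ratio can therefore fix the sign of a grain-boundary junction at $T=0$.

In conclusion, Eqs.~(\ref{main}) and (\ref{bands}) extend the band-counting argument for the $\pi$-shift to all short nonmagnetic contacts with a conventional counterelectrode. The threshold is optimal for $\Delta_0=\Delta$, and Eq.~(\ref{tun}) gives the exact range of the coupling for tunnel junctions. For $\Delta_0<\Delta$ and unrestricted transparency, we have located the optimal threshold only between $1/(1+\kappa)$ and $1/(1+d)$. At finite transparency the bounds order the states $0$ and $\pi$ but do not exclude a minimum at an intermediate phase. Self-consistent changes of the gaps near the interface lie outside the model.

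Condition (\ref{R}) can be checked without a model of the interface. The eigenvalues of $\Delta|M|$ are the energies of the surface Andreev states, so one may take $m_0\Delta$ to be the lowest of them. For equal gap magnitudes, a tunnel contact whose surface spectrum starts above $(1-|P|)\Delta$ has the sign predicted by band counting. Quasiparticle spectroscopy of both contacts would therefore be a natural companion to any interference test of $s_\pm$ pairing.

\begin{table}[tbp]
\caption{Ratio $g_+/g_-$ above which $J>0$ for all interfaces, for a crystal with gaps $\pm\Delta$. Equation (\ref{MGZ}) would give $1$ in every column.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$d=\Delta_0/\Delta$ & 1 & 0.5 & 0.2 & 0.1 & 0.05\\
\hline
Tunnel, $T\to0$ (exact), $1+2/\kappa$ & 3 & 3.9 & 6.2 & 9.5 & 15.3\\
Any $S$, $T$ (sufficient), $1+2/d$ & 3 & 5 & 11 & 21 & 41\\
\end{tabular}
\end{ruledtabular}
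\end{table}

\end{document}
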